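\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[margin=1.2in]{geometry}

\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\pp{{\mathfrak p}}
\def\qq{{\mathfrak q}}
\def\arith{\mathrm{arith}}
\def\geom{\mathrm{geom}}
\def\Aut{\mathrm{Aut}}
\def\Gal{\mathrm{Gal}}
\def\GL{\mathrm{GL}}
\def\St{\mathrm{St}}
\def\Stab{\mathrm{Stab}}
\def\Rat{\mathrm{Rat}}
\def\ord{\mathrm{ord}}
\def\vol{\mathrm{vol}}
\def\lcm{\mathrm{lcm}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[]{The orders and the Minkowski dimension \\ of profinite iterated monodromy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Arithmetic dynamics, iterated monodromy groups, Minkowski dimension, rooted tree automorphisms. 2020 Mathematics Subject Classification: 37P05 20E08 20E18 14H30}

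\begin{document}

\begin{abstract}
We study the orders of the arithmetic and geometric monodromy groups of the iterates of a tamely ramified rational map $f$ of degree $d$. Leung and Petsche showed that their growth defines a Minkowski dimension $\delta(f)$, common to the two groups. We prove that the logarithm of either order is $\delta(f)\log|\Aut(T_n)|+O(n)$, with an implied constant depending only on $d$. This error term is optimal. We also prove an exact formula for the orders, which shows that $\delta(f)\log(d!)$ is always a rational multiple of the logarithm of an integer. We deduce that $\delta$ is Zariski semicontinuous, that its values in each degree form a closed well-ordered set, and that it is bounded away from zero outside the power, Chebyshev, and Latt\`es maps.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{IntroSect}

Let $f:\PP^1\to\PP^1$ be a rational map of degree $d\geq2$ over a field $K$. We assume throughout that $f$ is {\em tame}: it is separable, and none of its ramification indices is divisible by the characteristic. This is automatic in characteristic zero or $>d$.

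For an indeterminate $t$, the sets $L_n=f^{-n}(t)$ are the levels of a complete $d$-ary rooted tree $T$. Write $T_n$ for its truncation at level $n$. The absolute Galois groups of $K(t)$ and $\bar K(t)$ act on $T$, and their images are the profinite iterated monodromy groups $G_f^\arith\supseteq G_f^\geom$. The restrictions of these groups to $T_n$ are the monodromy groups $G_{f,n}^\arith\supseteq G_{f,n}^\geom$ of the iterate $f^n$. Leung-Petsche \cite{LP} proved, in characteristic zero or $>d$, that the Minkowski dimensions of the two groups exist and agree. That is, there is a number $\delta(f)$ with
\begin{equation}\label{DimDef}
\delta(f)=\lim_{n\to+\infty}\frac{\log|G_{f,n}^\geom|}{\log|\Aut(T_n)|}=\lim_{n\to+\infty}\frac{\log|G_{f,n}^\arith|}{\log|\Aut(T_n)|},
\end{equation}
where $|\Aut(T_n)|=d!^{(d^n-1)/(d-1)}$. They also proved that $\delta(f)<1$ unless both groups are all of $\Aut(T)$.

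Their argument gives no rate of convergence in (\ref{DimDef}), and does not say which numbers arise as limits. Finer information has come from describing the group itself. This was done by Pink \cite{Pink1,Pink2} for quadratic polynomials and for postcritically infinite quadratic maps, and for further families in \cite{AH,EKO}. Recently Zhu \cite{Zhu} showed that $G_f^\geom$ is of finite type when $f$ is a tame polynomial whose finite critical points all wander, and deduced a formula for $|G_{f,n}^\geom|$ in that case. For general self-similar groups, see \v{S}uni\'c \cite{Sunic} and Fari\~na-Asategui \cite{FA1}.

Our first theorem replaces the error $o(d^n)$ implicit in (\ref{DimDef}) by $O(n)$, uniformly in $f$ and $K$.

\begin{thm}\label{UniformThm}
For each $d\geq2$ there is a constant $C=C(d)$ with the following property. For every tame rational map $f$ of degree $d$ over any field, the limits (\ref{DimDef}) exist and agree, and for all $n\geq1$ we have
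\[
\delta(f)\log|\Aut(T_n)|\leq\log|G_{f,n}^\geom|\leq\log|G_{f,n}^\arith|\leq\delta(f)\log|\Aut(T_n)|+Cn.
\]
\end{thm}

For an individual map, the error term can be described exactly.

\begin{thm}\label{ExactThm}
Let $f$ be a tame rational map of degree $d\geq2$, and let $\Gamma_n$ denote either $G_{f,n}^\geom$ or $G_{f,n}^\arith$. For each prime $p\leq d$ there are $a_p,b_p\in\QQ$ and a periodic function $c_p:\ZZ\to\QQ$ such that
\[
\ord_p|\Gamma_n|=a_pd^n+b_pn+c_p(n)\hskip1cm\text{for all large }n.
\]
In particular $\delta(f)=\log u/(m\log(d!))$ for some positive integers $u$ and $m$.
\end{thm}

No prime $p>d$ divides $|\Gamma_n|$. Thus $\delta(f)$ is rational for every tame quadratic map, and by the Gelfond-Schneider theorem it is never an algebraic irrational. All three terms in the formula occur. For $f(x)=x^2-1$, Pink's calculation (\cite{Pink1} $\S$2.3) reads
\[
\log_2|G_{f,n}^\geom|=\frac23(2^n-1)+\frac n2-\frac{1-(-1)^n}{12}.
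\]
This example, like $x^d$ in each degree, shows that $Cn$ cannot be improved to $o(n)$ in Theorem \ref{UniformThm}.

The uniformity in Theorem \ref{UniformThm} controls how $\delta(f)$ varies with $f$. Let $\Rat_d$ be the scheme of rational maps of degree $d$ over $\ZZ[1/d!]$. Each of its points is a tame map over the residue field, so $\delta$ is a function on $\Rat_d$.

\begin{thm}\label{SpectrumThm}
Let $d\geq2$.
\begin{itemize}
\item[{\bf (a)}] For every real number $c$, the set $\{f\in\Rat_d\mid\delta(f)\leq c\}$ is Zariski closed.
\item[{\bf (b)}] The set of values of $\delta$ on $\Rat_d$ is a closed, well-ordered subset of $[0,1]$.
\end{itemize}
\end{thm}

Part {\bf (b)} is reminiscent of the J{\o}rgensen-Thurston theorem on volumes of hyperbolic $3$-manifolds. Accumulation from below does happen: a quadratic polynomial whose finite critical point has period $r$ has $\delta(f)=1-1/(2^r-1)$ (\cite{Pink1} Thm. 2.3.2). At the other end of the interval there is a gap.

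\begin{thm}\label{GapThm}
For each $d\geq2$ there is $\epsilon(d)>0$ such that every tame rational map $f$ of degree $d$ satisfies exactly one of the following:
\begin{itemize}
\item[{\bf (i)}] $f$ is a power, Chebyshev, or Latt\`es map, and $\delta(f)=0$;
\item[{\bf (ii)}] $\delta(f)\geq\epsilon(d)$.
\end{itemize}
\end{thm}

Here, as in \cite{LP}, power and Chebyshev maps are the $\bar K$-conjugates of $x^{\pm d}$ and of $\pm$ the $d$-th Chebyshev polynomial. A Latt\`es map is a finite quotient of a self-map of a genus one curve. Theorem \ref{GapThm} is a uniform version of Conjecture 2 of \cite{LP} for the generic base point.

We do not settle Conjectures 1 and 2 of \cite{LP} for base points in a number field, we do not treat wild maps, and we have not optimized the constants. We note that Conjecture 1, on the existence of the dimension at every base point, needs some hypothesis on the field. The arboreal group of $(x^2+1,0)$ over $\QQ$ is the full automorphism group of the binary tree \cite{Stoll}. The automorphisms whose label at every vertex of odd level is trivial form a closed subgroup, of lower dimension $1/3$ and upper dimension $2/3$. This subgroup is the arboreal group over its own fixed field.

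\bigskip

The proofs measure how far the $d$ preimage towers over the points of $L_1$ are from being independent. In $\S\S$\ref{RamSect}--\ref{BranchSect} we show that, apart from the maps in Theorem \ref{GapThm} {\bf (i)}, their overlap has a virtually nilpotent Galois group, with all parameters bounded in terms of $d$. This gives Theorem \ref{UniformThm} in $\S$\ref{UniformSect}. In $\S\S$\ref{LatticeSect}--\ref{ExactSect} we turn the orders into a recursion on $p$-adic lattices and solve it. Theorems \ref{SpectrumThm} and \ref{GapThm} are proved in $\S$\ref{VariationSect}.

Several ingredients have precedents. The closest is the work of Peng \cite{Peng}, who shows that for a postcritically finite map over $\mathbb C$ the group $G_f^\geom$ is branch if all its open subgroups have finite abelianization. His proof uses the Hurwitz constant $1/42$, curves of bounded bidegree, and iterated commutators of kernels of section maps. We use these three devices as well. Our Proposition \ref{RayProp} is a uniform algebraic counterpart of his Lemma 4.5, which rests on symmetries of Julia sets. The use of orbifolds to study maps between curves of low genus follows Pakovich \cite{Pak}. That the overlap ramifies only where critical orbits collide was shown by Zhu (\cite{Zhu} $\S$3). The congruence (\ref{SectionCongruence}) is due to Fari\~na-Asategui \cite{FA2}. Proposition \ref{LatticeProp} is an analogue for lattices of Kohlberg's theorem on invariant half-lines \cite{Kohlberg}.

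\section{Ramification in the preimage tower}\label{RamSect}

Put $k=\bar K$, $G=G_f^\geom$ and $A=G_f^\arith$. Let $G_n$ and $A_n$ be the restrictions to $T_n$, with kernels $\St(n)\subseteq G$ and $\St_A(n)\subseteq A$. Set $M_n=k(L_n)$ and $M=\bigcup_nM_n$, so that $G=\Gal(M/k(t))$. For a vertex $x$, let $|x|$ be its level, let $\Stab(x)$ be its stabilizer in $G$, and let $M^x$ be the field generated over $k$ by $x$ and its descendants. A {\em ray} is a sequence $x_0=t,x_1,x_2,\dots$ with $f(x_{j+1})=x_j$. A quantity is {\em bounded} if it is bounded in terms of $d$ and any other parameters that we name.

Let $P\subseteq\PP^1(k)$ be the union of the forward orbits of the critical values of $f$, of which there are at most $2d-2$. Finite subextensions of $M^x/k(x)$ are tame and unramified outside $P$. Call $\alpha\in P$ a {\em collision point} if $f(\alpha)$ is a critical value or has another preimage in $P$.

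\begin{lem}\label{SparseLem}
Each fiber of $f^n$ contains at most $2d(n+1)$ points of $P$. There are at most $4d^2$ collision points.
\end{lem}

\begin{proof}
On an infinite forward orbit $f^n$ is injective. On a finite one its image omits at most $n$ points, so its fibers have at most $n+1$ points. This gives the first claim. If $P$ is built up one orbit at a time, each orbit creates at most one new point with two preimages in $P$. So the collision points lie in at most $2(2d-2)$ fibers of $f$.
\end{proof}

\begin{lem}\label{HurwitzLem}
Let $Y/E$ be a finite tame Galois extension of function fields over $k$, with $Y$ of genus $\geq2$, and let $\mu(\pp)$ be its ramification index at a place $\pp$ of $E$. Let $F/E$ be separable of degree $b$, with $F$ of genus $\leq1$. Then above some $\pp$ there are at least $b/\mu(\pp)+b/210$ places of $F$. At least $b/210$ of these ramify in $YF$.
\end{lem}

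\begin{proof}
The genus $g$ of $E$ is at most $1$, and $2g-2+\sum_\pp(1-1/\mu(\pp))>0$. There is a set $S$ of at most five places with $2g-2+\sum_{\pp\in S}(1-1/\mu(\pp))\geq1/42$. Indeed, one branch point suffices if $g=1$, any five suffice if $g=0$, and otherwise this is Hurwitz's bound. If $n(\pp)$ is the number of places of $F$ above $\pp$, then Riemann-Hurwitz gives
\[
0\geq b(2g-2)+\sum_{\pp\in S}(b-n(\pp))\geq\frac b{42}-\sum_{\pp\in S}\Big(n(\pp)-\frac b{\mu(\pp)}\Big).
\]
This proves the first claim. At most $b/\mu(\pp)$ places above $\pp$ have index $\geq\mu(\pp)$, and all the others ramify in $YF$.
\end{proof}

\begin{lem}\label{LowGenusLem}
Let $\Gamma$ be a finite group of automorphisms of a curve $X/k$ of genus $\leq1$, with $X\to X/\Gamma$ tame.
\begin{itemize}
\item[{\bf (a)}] $\Gamma$ has a two-generator abelian subgroup of index at most $60$.
\item[{\bf (b)}] If $\gamma\in\Gamma$ fixes a point of $X$, then on any transitive $\Gamma$-set $\gamma$ either acts trivially or has at most $60$ fixed points.
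\end{itemize}
\end{lem}

\begin{proof}
In genus zero $|\Gamma|$ is prime to the characteristic, so $\Gamma$ is cyclic, dihedral, or of order at most $60$. In genus one the translations have index at most $24$. This gives {\bf (a)}.

For {\bf (b)}, either $\langle\gamma\rangle$ is normal or the centralizer of $\gamma$ has order at most $60$. In genus zero this is clear from the list. In genus one, $\gamma\neq1$ has at most four fixed points, and point stabilizers are cyclic of order at most $6$. A normal subgroup fixes all or none of the points of a transitive $\Gamma$-set, while the number of fixed points of any element is at most the order of its centralizer.
\end{proof}

Let $\nu_n(\alpha)$ be the ramification index of $M_n/k(t)$ at $t=\alpha$. It is the least common multiple of the local degrees $e_{f^n}(\beta)$ for $\beta\in f^{-n}(\alpha)$. We say that $f$ is {\em of general type} if $M_{13}$ has genus $\geq2$, and we put $\nu=\nu_{13}$. The next proposition is a finite-level form of the classification of parabolic orbifolds in \cite{DH}.

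\begin{prop}\label{ParabolicProp}
If $f$ is not of general type, then every $M_n$ has genus $\leq1$, and $f$ is a power, Chebyshev, or Latt\`es map.
\end{prop}

\begin{proof}
The field $M_n$ has genus $\leq1$ if and only if $\sum_\alpha(1-1/\nu_n(\alpha))\leq2$. Let $\bar\nu_n$ be obtained from $\nu_n$ by replacing each value above $6$ with $\infty$. This does not affect the inequality, because a solution having a value above $6$ has at most two branch points or has the form $(2,2,*)$.

We have $\nu_n\mid\nu_{n+1}$ and $\nu_{n+1}(\alpha)=\lcm_{f(\beta)=\alpha}\,e_f(\beta)\nu_n(\beta)$, so $\bar\nu_n$ determines $\bar\nu_{n+1}$. By hypothesis $\bar\nu_{13}$ differs from $1$ at no more than four points. At each of them $\bar\nu_n$ changes at most three times. Hence $\bar\nu_n=\bar\nu_{n+1}$ for some $n\leq12$, and the sequence is equal to a fixed $\bar\nu$ from then on. The first claim follows.

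Put $\chi=2-\sum(1-1/\bar\nu(\alpha))\geq0$. Riemann-Hurwitz gives
\[
(1-d)\chi=\sum_\beta\Big(\frac1{\bar\nu(\beta)}-\frac{e_f(\beta)}{\bar\nu(f(\beta))}\Big),
\]
and each summand is nonnegative. So $\chi=0$ and $\bar\nu(f(\beta))=e_f(\beta)\bar\nu(\beta)$ for all $\beta$. The signature of $\bar\nu$ is $(\infty,\infty)$, $(2,2,\infty)$, $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, or $(2,3,6)$, and the points of weight $\infty$ form a totally invariant set. In the first case $f$ is a power map.

In the other cases let $m$ be the largest finite weight. By Kummer theory there is a unique cyclic cover $\varphi:X\to\PP^1$ of degree $m$ with index $\bar\nu(\alpha)$ at the points of finite weight and no other ramification. By Abhyankar's lemma its pullback under $f$ has the same ramification. Hence $f\circ\varphi=\varphi\circ g$ for some $g:X\to X$. In the last four cases $X$ has genus one and $f$ is a Latt\`es map. In the case $(2,2,\infty)$ we may take $\varphi(z)=z+1/z$. Then $\{0,\infty\}$ is totally invariant under $g$, so $g=cz^{\pm d}$. The symmetry $z\mapsto1/z$ forces $c=\pm1$, so $f$ is a Chebyshev map.
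\end{proof}

\begin{prop}\label{RayProp}
Let $f$ be of general type and let $D\geq1$. There is $\ell=\ell(d,D)\geq2$ such that any two rays $(x_j)$ and $(y_j)$ with $x_1\neq y_1$ satisfy $[k(x_j,y_j):k(x_j)]>D$ for some $j\leq\ell$.
\end{prop}

\begin{proof}
Call a point {\em exceptional} if it lies on a cycle of totally ramified points of $f$. There are at most two totally ramified points. So an orbit segment ending at a non-exceptional point $\alpha$ cannot contain three consecutive ones, and therefore $|f^{-j}(\alpha)|\geq(1-1/d)^{-\lfloor j/3\rfloor}$.

Put $c=6D^2+2D^3$. Choose $m\geq13$, in terms of $d$ and $D$, so that $d^m>210c$ and every non-exceptional point has more than $c$ preimages under $f^{m-13}$. Put $s=Dm$ and $\ell=s+1+2^{4d^{2s}}$, and suppose that the conclusion fails.

For $1\leq j\leq\ell$, the field $F_j=k(x_j,y_j)$ is the function field of an irreducible curve $C_j\subseteq\PP^1\times\PP^1$. Its two degrees are equal, since $k(x_j)$ and $k(y_j)$ have the same degree over $k(t)$, and they are at most $D$. So $F_j$ has genus at most $(D-1)^2$, and at most $2D^2$ of its places ramify over each of $k(x_j)$ and $k(y_j)$. The $C_j$ are distinct, because $j$ is the least $i$ for which $(f\times f)^i$ maps $C_j$ to the diagonal.

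Let $\Omega$ be the set of pairs of critical points of $f^s$, so $|\Omega|\leq4d^{2s}$. Two of the curves meet in at most $2D^2$ points. Hence those containing more than $2D^2$ points of $\Omega$ cut out distinct subsets of $\Omega$, and we can fix $j$ with $s<j\leq\ell$ and $|C_j\cap\Omega|\leq2D^2$. A place of $F_j$ ramified over $F_{j-s}$ is ramified over both $k(x_{j-s})$ and $k(y_{j-s})$. So it lies above $\Omega$, or it is ramified over $k(x_j)$ or $k(y_j)$. There are at most $2D^3+4D^2$ such places.

For $j-s\leq i\leq j$ put $E_i=F_{j-s}(x_i)\subseteq F_i$. The degrees $[E_i:k(x_i)]$ are non-increasing and at most $D$. They therefore agree at some pair of indices $i$ and $i+m$, which means that $E_i$ and $k(x_{i+m})$ are linearly disjoint over $k(x_i)$. At most $c$ places of $E_{i+m}$ are ramified over $E_i$ or over $k(x_{i+m})$. Let $\Sigma$ be the set of values of $x_{i+m}$ at these places.

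Let $\alpha\in\PP^1(k)$, and fix a place $\pp$ of $E_i$ above $x_i=\alpha$. For $\beta\in f^{-m}(\alpha)\setminus\Sigma$, linear disjointness gives a place of $E_{i+m}$ above both $\pp$ and $x_{i+m}=\beta$. Thus $e_{f^m}(\beta)$ equals the index of $\pp$ over $k(x_i)$, and does not depend on $\beta$. If $\alpha$ is not exceptional, then each point of $f^{-13}(\alpha)$ has an $f^{m-13}$-preimage outside $\Sigma$, so this common value is a multiple of $\nu(\alpha)$. It follows that
\[
|f^{-m}(\alpha)|\leq d^m/\nu(\alpha)+c.
\]
This also holds when $\alpha$ is exceptional, the fiber then being a single point. As $c<d^m/210$, we have contradicted Lemma \ref{HurwitzLem} with $E=k(t)$, $Y=M_{13}$ and $F=k(x_m)$.
\end{proof}

\section{Normal subgroups of $G_f^\geom$}\label{NormalSect}

For each $v\in L_1$ fix a $k$-isomorphism $\phi_v:M\to M^v$ with $\phi_v(t)=v$. Every vertex $x$ is uniquely of the form $\phi_{v_1}\cdots\phi_{v_n}(t)$, and we let $\phi_x:M\to M^x$ be this composition. The group $\Aut(M/K(t))$ acts on $T$ with image $A$. The {\em section} of one of its elements $a$ at $x$ is $a|_x=\phi_{ax}^{-1}a\phi_x$. This automorphism fixes $t$ and agrees with $a$ on $k$. Passing to $T$, we obtain
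\begin{equation}\label{SectionCongruence}
a|_x\in aG\hskip1cm\text{for all }a\in A\text{ and all vertices }x.
\end{equation}

The group $G$ is transitive on each level. Since $M^x/k(x)$ is Galois, the section map $\Stab(x)\to G$ is surjective. Its kernel $J_x=\Gal(M/M^x)$ consists of the elements fixing $x$ and all its descendants. For a closed subgroup $H$ of $G$, let $H|_x$ be the image of $H\cap\Stab(x)$ under this map. Then $[G:H|_x]\leq[G:H]$, and $N|_x$ is normal in $H|_x$ if $N$ is normal in $H$.

In the rest of this section $f$ is of general type. The following proposition is the main step of the paper.

\begin{prop}\label{SectionProp}
For each $D\geq1$ there are $r$ and $b$, depending only on $d$ and $D$, with the following property. Let $H\subseteq G$ be closed of index at most $D$, and let $N$ be a closed normal subgroup of $H$ which moves a vertex $x$. Then $[G:N|_y]\leq b$ for every descendant $y$ of $x$ with $|y|\geq|x|+r$.
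\end{prop}

\begin{proof}
We may assume that $N$ is open, by replacing it with $N(H\cap\St(n))$ and letting $n\to+\infty$. Let $(x_i)$ be a ray through $y$. Passing to the section at the last vertex of this ray fixed by $N$, we may assume that $N$ moves $x_1$. Since $[G:N|_{x_n}]$ is non-increasing in $n$, it suffices to bound it for one bounded $n$. In this proof bounds may depend on $D$.

Let $F_i\subseteq E_i$ be the fixed fields in $M^{x_i}$ of $H\cap\Stab(x_i)$ and $N\cap\Stab(x_i)$. Then $E_i/F_i$ is finite Galois and $[E_i:k(x_i)]=[G:N|_{x_i}]$. For $i\leq j$ we have
\[
F_j=F_i(x_j)\cap M^{x_j}\hskip1cm\text{and}\hskip1cm E_j=E_i(x_j)\cap M^{x_j}.
\]

\medskip
\noindent
\underline{Step 1: the orbits of $N$ grow exponentially.} Let $\ell=\ell(d,dD)$. We claim that
\begin{equation}\label{OrbitGrowth}
[E_i(x_{i+j}):E_i]\geq2^{\lfloor j/\ell\rfloor}\hskip1cm(i,j\geq0).
\end{equation}
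Call $i$ {\em active} if $N\cap\Stab(x_i)$ moves $x_{i+1}$. The left side of (\ref{OrbitGrowth}) is the size of the orbit of $x_{i+j}$ under $N\cap\Stab(x_i)$, and each active index in $[i,i+j)$ contributes a factor of at least $2$. The index $0$ is active. So, passing to sections, it is enough to show that one of $1,\dots,\ell-1$ is active.

If not, then $N\cap\Stab(x_1)$ fixes $x_\ell$. Choose $g\in N$ moving $x_1$ and put $y_j=gx_j$. Suppose that $h\in H$ fixes $x_j$ and $y_1$, where $1\leq j\leq\ell$. Then $g^{-1}hgh^{-1}$ lies in $N\cap\Stab(x_1)$, so it fixes $x_j$, and so $h$ fixes $y_j$. Thus $y_j$ lies in $F_0(x_j,y_1)$, which has degree at most $dD$ over $k(x_j)$. This contradicts Proposition \ref{RayProp}.

\medskip
\noindent
\underline{Step 2: the fields $F_i$ have low genus.} Fix a bounded $m\geq13$ with
\begin{equation}\label{ChoiceOfm}
2^{\lfloor m/\ell\rfloor}>210\cdot2dD(m+1).
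\end{equation}
The degrees $[F_i:k(x_i)]$ are non-increasing and at most $D$, so they are constant on an interval $[a,a+4m]$ with $a\leq4mD$. For $i\leq j$ in this interval, $F_j=F_i(x_j)$, and $F_i$ and $k(x_j)$ are linearly disjoint over $k(x_i)$.

Let $a\leq i\leq a+3m$. The minimal polynomial of a primitive element of $F_i/k(x_i)$ stays irreducible over $k(x_{i+m})$ and has a root in $M^{x_{i+m}}$. So the Galois closure $\tilde F_i$ of $F_i/k(x_i)$ lies in $M^{x_{i+m}}$, and $\tilde F_i(x_{i+m})/k(x_{i+m})$ is unramified outside $P$. By Lemma \ref{SparseLem}, Lemma \ref{HurwitzLem} and (\ref{ChoiceOfm}), the field $\tilde F_i$ has genus $\leq1$. Hence so does $F_i$.

\medskip
\noindent
\underline{Step 3: the fields $E_{i+m}$ are pulled back from low genus.} For $a\leq i\leq a+2m$ put
\[
\Phi_i=E_i\cap F_{i+m}\hskip1cm\text{and}\hskip1cm Y_i=E_i\cap M^{x_{i+m}}=E_i\cap E_{i+m}.
\]
Restriction identifies $\Gal(E_iF_{i+m}/F_{i+m})$ with $\Gal(E_i/\Phi_i)$, and $E_{i+m}$ is an intermediate Galois extension of $E_iF_{i+m}/F_{i+m}$. Therefore $Y_i/\Phi_i$ is Galois, and
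\begin{equation}\label{Pullback}
E_{i+m}=Y_iF_{i+m},\hskip1cm\Gal(E_{i+m}/F_{i+m})\simeq\Gal(Y_i/\Phi_i).
\end{equation}
Also $[F_{i+m}:\Phi_i]=[E_i(x_{i+m}):E_i]\geq2^{\lfloor m/\ell\rfloor}$ by (\ref{OrbitGrowth}). By Lemma \ref{SparseLem}, above each place of $\Phi_i$ at most $2dD(m+1)$ places of $F_{i+m}$ ramify in $E_{i+m}$. So Lemma \ref{HurwitzLem}, Step 2 and (\ref{ChoiceOfm}) show that $Y_i$ has genus $\leq1$.

\medskip
\noindent
\underline{Step 4: conclusion.} Fix $i=a+m$ and $n=a+3m$, and put
\[
Y=E_i\cap M^{x_n}\supseteq F_i,\hskip1cm Z=Y(x_{i+13}).
\]
As in (\ref{Pullback}) we have $E_n=YF_n$, so $[E_n:k(x_n)]\leq[Y:k(x_i)]$. It remains to bound this last degree. Note that $Z\subseteq E_{i+m}\cap M^{x_n}=Y_{i+m}$, so $Y$ and $Z$ have genus $\leq1$.

By (\ref{Pullback}), the group $\Gal(E_i/F_i)$ acts faithfully on the curve of $Y_a$, and each of its inertia groups fixes a point of that curve. Let $\pp$ be a place of $F_i$, and let $\gamma$ generate an inertia group above it. The places of $Y$ above $\pp$ correspond to the cycles of $\gamma$ on the set of $F_i$-embeddings of $Y$ in $E_i$, and their indices over $F_i$ are the cycle lengths. Let $o$ be the order of this permutation. A point in a cycle shorter than $o$ is fixed by $\gamma^{o/p}$ for some prime $p\leq d$ dividing $o$. By Lemma \ref{LowGenusLem} {\bf (b)} there are at most $60d$ such points. Thus the places of $Y$ above $\pp$ all have the same index $\mu(\pp)$ over $k(x_i)$, apart from at most $60d$ {\em irregular} places of smaller index.

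Suppose first that $\mu(\pp)\geq\nu(x_i(\pp))$ for every $\pp$. Then above each $\alpha\in\PP^1(k)$ there are at most $[Y:k(x_i)]/\nu(\alpha)+60dD$ places of $Y$. Lemma \ref{HurwitzLem}, applied to the Galois extension $\phi_{x_i}(M_{13})/k(x_i)$, gives $[Y:k(x_i)]\leq210\cdot60dD$.

Otherwise $\mu(\pp)<\nu(\alpha)$ for some $\pp$, with $\alpha=x_i(\pp)$. Choose $\beta\in f^{-13}(\alpha)$ such that $e_{f^{13}}(\beta)\nmid\mu(\pp)$. By linear disjointness there is a place $\qq$ of $F_{i+13}$ above both $\pp$ and $x_{i+13}=\beta$. No place of $Z$ above $\qq$ has index $\mu(\pp)$ over $k(x_i)$. So each of them is ramified over $Y$ or lies above an irregular place. Since $[Z:Y]\leq d^{13}$ and $Z$ has genus $\leq1$, there are at most $2d^{13}+60d^{14}$ of them. Each has index at most $d^{13}\nu(\alpha)\leq d^{13}d!^{13}$. Hence $[Z:F_{i+13}]$ is bounded, and so is $[Y:k(x_i)]\leq Dd^{13}[Z:F_{i+13}]$.
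\end{proof}

From now on $r$ and $b$ denote the constants of Proposition \ref{SectionProp} for $D=1$. For a closed normal subgroup $N$ of $G$, let $\tau(N)$ be the first level on which $N$ acts nontrivially, with $\tau(1)=\infty$. By normality $N$ moves every vertex of that level. Hence
\begin{equation}\label{NormalSections}
[G:N|_y]\leq b\hskip1cm\text{whenever }|y|\geq\tau(N)+r.
\end{equation}
Commutator subgroups are understood to be closed.

\begin{lem}\label{DepthLem}
There is a bounded integer $c\geq1$ such that, for all nontrivial closed normal subgroups $N,N'$ of $G$ and all vertices $y$:
\begin{itemize}
\item[{\bf (a)}] $\tau(N|_y)\leq\max(\tau(N)-|y|,0)+c$;
\item[{\bf (b)}] $\tau([N,N'])\leq\max(\tau(N),\tau(N'))+c$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $a$ with $d^a>b^2$, so that a closed subgroup of index at most $b^2$ moves every vertex of $L_a$. Part {\bf (a)} follows from (\ref{NormalSections}), applied to a descendant of $y$ of level $\max(\tau(N),|y|)+r$.

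For {\bf (b)}, take $z$ of level $\max(\tau(N),\tau(N'))+r$ and put $H=N|_z\cap N'|_z$. Then $[G:H]\leq b^2$ and $[H,H]\subseteq[N,N']|_z$. It suffices to show that $H$ is not abelian on level $n=a+\ell(d,b^2)$. Suppose that it is. Take a ray $(x_j)$ and an element $g\in H$ moving $x_a$. For $j\leq n$, every element of $H$ fixing $x_j$ also fixes $gx_j$, so $[k(x_j,gx_j):k(x_j)]\leq b^2$. This contradicts Proposition \ref{RayProp}, applied at the last common vertex of the two rays.
\end{proof}

\begin{prop}\label{QuotientProp}
If $N$ is a closed normal subgroup of $G$ with $\tau(N)\leq m$, then $G/N$ has an open nilpotent subgroup whose index and class are bounded in terms of $d$ and $m$.
\end{prop}

\begin{proof}
Put $n=m+r$. For $u\in L_n$, the group $NJ_u$ has index at most $bd^n$ in $G$, by (\ref{NormalSections}). So the image in $G/N$ of $W_u=J_u\cap\St(n)$ has bounded index, and the same is true of the intersection $U$ of these $d^n$ images. The $W_u$ are normal in $\St(n)$ and have trivial intersection. An iterated commutator with one entry from each $W_u$ is therefore trivial. Hence $U$ is nilpotent of class less than $d^n$.
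\end{proof}

\section{A branching subgroup}\label{BranchSect}

In this section $f$ is again of general type. For $g\in G$ and a vertex $x$, let $x*g$ be the automorphism of $T$ which acts as $\phi_xg\phi_x^{-1}$ on the descendants of $x$ and fixes all other vertices. Define
\[
B_j=\{g\in G\mid x*g\in G\}\quad(x\in L_j),\hskip1cm B=\bigcap_{j\geq1}B_j.
\]
By (\ref{SectionCongruence}) and the surjectivity of the section maps, for $x,x'\in L_j$ and $a\in A$ there is $h\in A$ with $hx=x'$ and $h|_x=a$. Since $h(x*g)h^{-1}=x'*(aga^{-1})$, the closed subgroup $B_j$ is independent of $x$ and normal in $A$. Taking sections gives $B_{j+1}\subseteq B_j$. For $y\in L_j$ we have
\begin{equation}\label{BRecursion}
B_{i+j}=\{g\in G\mid y*g\in B_i\},
\end{equation}
and so $y*B\subseteq B$ for every vertex $y$.

\begin{prop}\label{BranchProp}
The level $\tau(B)$ is bounded.
\end{prop}

\begin{proof}
If $\St(n)=\St(n+1)$ for some $n$, then taking sections shows that $\St(n+1)=\St(n+2)=\cdots$, which is absurd as $G$ is infinite. So $\tau(\St(n))=n+1$, and (\ref{NormalSections}) says that
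\begin{equation}\label{OverlapBound}
[M_n(x)\cap M^x:k(x)]\leq b\hskip1cm\text{for }x\in L_{n+1+r}.
\end{equation}

Put $\ell=\ell(d,bd^{r+1})$ and $s=\ell+1+r$. Fix $w\in L_s$, with ancestor $v\in L_1$. Let $S$ be the set of vertices of $L_s$ which do not descend from $v$. We claim that $J_{w'}$ moves $w$ for every $w'\in S$. Otherwise $w\in M^{w'}$. Write $w_n$ and $w'_n$ for the ancestors on level $n$. For $n\leq\ell$ and $x=w'_{n+1+r}$ we then have $w_n\in M_n\cap M^x$. By (\ref{OverlapBound}) this gives $[k(w_n,w'_n):k(w'_n)]\leq bd^{r+1}$, contradicting Proposition \ref{RayProp}.

The group $J_{w'}$ is normal in $\Stab(w')$, which has index $d^s$. By Proposition \ref{SectionProp} there is a descendant $u$ of $w$, of bounded level, such that $J_{w'}|_u$ has bounded index for all $w'\in S$. Put $W_{w'}=J_{w'}\cap\St(|u|)$. The groups $W_{w'}|_u$ contain a common open normal subgroup $H$ of $G$ of bounded index.

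An iterated commutator with one entry from each $W_{w'}$ lies in all of them. It therefore has the form $v*g$ with $g\in B_1$. The sections at $u$ of these commutators topologically generate a group containing the $|S|$-th term of the lower central series of $H$. By Lemma \ref{DepthLem} {\bf (b)}, that term acts nontrivially on a bounded level. Hence $\tau(B_1)$ is bounded.

Now let $y\in L_j$, $g\in B_j$ and $h\in B_i\cap\Stab(y)$. Then $[h,y*g]=y*[h|_y,g]$ lies in $B_i$, so $[B_i|_y,B_j]\subseteq B_{i+j}$ by (\ref{BRecursion}). Writing $\tau_j=\tau(B_j)$, we obtain from Lemma \ref{DepthLem} that
\[
\tau_{i+j}\leq\max(\tau_i-j+2c,\;2c,\;\tau_j+c)
\]
whenever $\tau_i$ and $\tau_j$ are finite. Taking $i=1$ shows that $\tau_j$ is bounded in terms of $j$. Taking $j=2c$ and inducting shows that $\tau_i\leq\max(2c,\tau_{2c}+c)$ for every multiple $i$ of $2c$. By compactness $\tau(B)$ satisfies the same bound.
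\end{proof}

\begin{prop}\label{GenerationProp}
The group $G/B_1$ is topologically generated by $4d^2$ elements, and $G/B$ is topologically finitely generated.
\end{prop}

\begin{proof}
Suppose that $\alpha\in P$ is not a collision point, and let $I\subseteq G$ be the inertia group of a place of $M$ above $t=\alpha$. Fix $v\in L_1$, transport this place to $M^v$ by $\phi_v$, and extend it to $M$. Let $I'$ be the inertia group of the new place, which lies above $t=f(\alpha)$. As $f(\alpha)$ is not a critical value, $I'$ fixes $L_1$, and the vertices of $L_1$ take distinct values in $f^{-1}(f(\alpha))$. Only $v$ takes a value in $P$. So $I'$ acts trivially on $M^{v'}$ for $v'\neq v$, and $I'=v*I$.

It follows that $I\subseteq B_1$. By induction and (\ref{BRecursion}), $I\subseteq B$ if the forward orbit of $\alpha$ contains no collision point. Thus the fixed field of $B_1$ is branched over at most $4d^2$ points, by Lemma \ref{SparseLem}. The fixed field of $B$ is branched over finitely many, because on each critical orbit only finitely many points have a collision point in their forward orbit. Finally, the tame fundamental group of $\PP^1_k$ minus $n$ points is topologically generated by $n$ elements (\cite{SGA1} XIII Cor. 2.12).
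\end{proof}

\section{A uniform error term}\label{UniformSect}

\begin{proof}[Proof of Theorem \ref{UniformThm}]
Put $h_n=\log|G_n|$. We first show that
\begin{equation}\label{ArithBound}
h_{n+1}\leq\log|A_{n+1}|\leq dh_n+\log(d!).
\end{equation}
Let $j\geq1$, $a\in\St_A(j)$ and $v\in L_1$. By (\ref{SectionCongruence}), $a|_v$ agrees on $T_j$ with an element of $G$, and it is trivial on $T_{j-1}$. So $\St_A(j)/\St_A(j+1)$ embeds in $(\St(j-1)/\St(j))^d$. Multiplying the orders for $j=1,\dots,n$ gives (\ref{ArithBound}).

Consequently $(h_n+\log(d!)/(d-1))/d^n$ is non-increasing, and $h_n/d^n$ and $\log|A_n|/d^n$ have a common limit $\lambda\leq\log(d!)$. So the limits (\ref{DimDef}) exist and agree, and $\delta(f)\log|\Aut(T_n)|=\lambda(d^n-1)$.

The lower bound is as in \cite{LP}. Taking sections gives $h_{m+n}\leq h_m+d^mh_n$. Hence $h_{jn}\leq h_n(d^{jn}-1)/(d^n-1)$, and letting $j\to+\infty$ gives $\lambda(d^n-1)\leq h_n$.

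For the upper bound we claim that there is a bounded $C_1$ with
\begin{equation}\label{LowerRecursion}
h_{n+1}\geq d(h_n-C_1n)\hskip1cm(n\geq1).
\end{equation}
The exponent of $G_n$ divides $d!^n$. If $f$ is not of general type, then $|G_n|\leq60\cdot d!^{2n}$ by Proposition \ref{ParabolicProp} and Lemma \ref{LowGenusLem} {\bf (a)}, and (\ref{LowerRecursion}) is trivial.

If $f$ is of general type, then Propositions \ref{QuotientProp}, \ref{BranchProp} and \ref{GenerationProp} show that $G/B_1$ has a nilpotent subgroup whose index, class, and number of generators are bounded. The image of this subgroup in $G/B_1\St(n)$ has a subnormal series of bounded length with cyclic factors, each of order at most $d!^n$. So $\log[G:B_1\St(n)]\leq C_1n$. Since $G$ contains $\prod_{v\in L_1}v*B_1$, we obtain (\ref{LowerRecursion}).

Dividing (\ref{LowerRecursion}) by $d^{n+1}$ and summing gives
\[
h_n\leq\lambda d^n+C_1\sum_{j\geq n}jd^{n-j}\leq\lambda d^n+4C_1n.
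\]
With (\ref{ArithBound}) this yields $\log|A_n|\leq\lambda(d^n-1)+4dC_1n+2\log(d!)$.
\end{proof}

\section{A recursion on $p$-adic lattices}\label{LatticeSect}

Let $V$ be a finite-dimensional $\QQ_p$-vector space. By an {\em operator} on $V$ we mean a map on $\ZZ_p$-submodules of the form
\[
F(\Lambda)=\pi(W\cap\Lambda^e),
\]
where $e\geq1$, $W$ is a subspace of $V^e$, and $\pi:W\to V$ is a linear surjection. An operator takes lattices to lattices, preserves inclusions, and commutes with scalars. Its iterates and its multiples by powers of $p$ are again operators. A {\em dilation} of $V$ is a diagonalizable automorphism whose eigenvalues are integer powers of $p$.

\begin{lem}\label{RateLem}
Let $F$ be an operator on $V\neq0$. The set of ratios $m/n$, where $m\in\ZZ$, $n\geq1$, and $F^n(\Lambda)\subseteq p^m\Lambda$ for some lattice $\Lambda$, has a largest element.
\end{lem}

\begin{proof}
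The set is nonempty. If $F(\Lambda_0)\supseteq p^c\Lambda_0$ for one lattice $\Lambda_0$, then iteration shows that it is bounded above by $c$. So it suffices to show that each of its elements is at most some element with denominator $\leq\dim V$.

Given $F^n(\Lambda)\subseteq p^m\Lambda$, define lattices
\[
\Lambda_j=\bigcap_{i=0}^{n-1}p^{\lfloor(j-mi)/n\rfloor}F^i(\Lambda)\hskip1cm(j\in\ZZ).
\]
They decrease with $j$, and they satisfy $\Lambda_{j+n}=p\Lambda_j$ and $F(\Lambda_j)\subseteq\Lambda_{j+m}$. The indices $j$ with $\Lambda_j\neq\Lambda_{j+1}$ lie in at most $\dim V$ classes modulo $n$. Let $\sigma(j)$ be the least such index which is $\geq j+m$, so that $F(\Lambda_j)\subseteq\Lambda_{\sigma(j)}$. By the pigeonhole principle, $\sigma^q(j)=j+an$ for some integers $j$, $a$ and $1\leq q\leq\dim V$. Then $F^q(\Lambda_j)\subseteq p^a\Lambda_j$ and $an\geq qm$.
\end{proof}

\begin{prop}\label{LatticeProp}
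For every operator $F$ on $V$ and every lattice $\Lambda$, there are $q\geq1$ and a dilation $\Delta$ such that $F^{n+q}(\Lambda)=\Delta F^n(\Lambda)$ for all large $n$.
\end{prop}

\begin{proof}
We induct on $\dim V$, the case $V=0$ being trivial.

\medskip
\noindent
\underline{Step 1: it suffices to treat one lattice.} Suppose that $F^{qj}(N)=\Delta^jN$ for all $j\geq0$, for some lattice $N$, integer $q\geq1$ and dilation $\Delta$. Choose $c$ so that $\Lambda$ belongs to the finite set $\mathcal S$ of lattices between $p^cN$ and $p^{-c}N$. The operators $F_j=\Delta^{-j-1}F^q\Delta^j$ fix $N$, so they map $\mathcal S$ to itself.

Let $Z\subseteq V^e\times V$ be the graph of the linear map defining $F^q$. The graph $Z_j$ for $F_j$ is the image of $Z$ under $(\Delta^{-j},\dots,\Delta^{-j},\Delta^{-j-1})$. In an eigenbasis, each Pl\"ucker coordinate of $Z_j$ is a constant times $p^{aj}$ for some integer $a$. So $Z_j$ converges in the Grassmannian. For $\Lambda'\in\mathcal S$, it follows that the image of $Z_j\cap(\Lambda'^e\times p^{-c}N)$ modulo $(p^cN)^{e+1}$ is eventually independent of $j$. This image determines $F_j(\Lambda')$.

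Thus $F_j$ is eventually a fixed self-map of $\mathcal S$, and the sequence $\Delta^{-j}F^{qj}(\Lambda)$ is eventually periodic. Apply this to $\Lambda,F(\Lambda),\dots,F^{q-1}(\Lambda)$ and take a common period $s$. The proposition then holds with $qs$ and $\Delta^s$.

\medskip
\noindent
\underline{Step 2: construction of such a lattice.} We are free to replace $F$ by $p^{-m}F^n$. So by Lemma \ref{RateLem} we may assume that there is a lattice $N$ such that the lattices $N_n=F^n(N)$ decrease and none of them lies in $pN$. By compactness, $N_\infty=\bigcap_nN_n$ is nonzero and $F(N_\infty)=N_\infty$.

Let $U$ be the $\QQ_p$-span of $N_\infty$. Then $\pi(W\cap U^e)=U$. So $\pi$ induces a surjection onto $\bar V=V/U$ from the image $\bar W$ of $W$ in $\bar V^e$, and this defines an operator $\bar F$ on $\bar V$. Choose a splitting $V=U\oplus\bar V$, and let $\bar N_n$ be the image of $N_n$ in $\bar V$. For any lattice $\Omega$ in $\bar V$, compactness gives $N_\infty\subseteq N_n\subseteq N_\infty\oplus\Omega$ for large $n$. Hence $\bar N_n\to0$, and
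\[
N_n=N_\infty\oplus\bar N_n\hskip1cm\text{for large }n.
\]

Clearly $\bar N_{n+1}\subseteq\bar F(\bar N_n)$. Conversely, fix a linear section of $W\to\bar W$. For large $n$ it carries $\bar W\cap\bar N_n^e$ to vectors whose $U$-components lie in $N_\infty$, and hence into $W\cap N_n^e$. So $\bar N_{n+1}=\bar F(\bar N_n)$ for large $n$. By induction, $\bar N_{n+q}=\bar\Delta\bar N_n$ for large $n$, with $\bar\Delta$ a dilation of $\bar V$. Then $N_{n+q}=(1\oplus\bar\Delta)N_n$, and Step 1 applies to $N_n$ for any large $n$.
\end{proof}

\section{An exact formula for the orders}\label{ExactSect}

A profinite group has {\em finite rank} if there is a bound on the number of topological generators of its closed subgroups. This property passes to closed subgroups, quotients and extensions. We use the basic theory of uniform pro-$p$ groups from \cite{DDMS}.

\begin{lem}\label{RankLem}
Let $Q$ be a profinite group of finite rank whose order involves finitely many primes. Then $Q$ has an open normal subgroup $\prod_pU_p$ with each $U_p$ a uniform pro-$p$ group, and $\Aut(Q)$ has finite rank.
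\end{lem}

\begin{proof}
Choose an open normal subgroup $N$ which, for each $p$, meets a Sylow $p$-subgroup inside the Frattini subgroup of the latter. By Tate's theorem (\cite{Huppert} IV.4.7), a normal subgroup of a finite group with this property at $p$ has a normal $p$-complement. So $N$ is pronilpotent. Each Sylow subgroup of $N$ has a characteristic open uniform subgroup (\cite{DDMS} Cor. 4.3), which proves the first claim.

Let $O_p$ be the largest normal pro-$p$ subgroup of $Q$. Then $Q$ embeds in the product of its characteristic quotients $Q/\prod_{p'\neq p}O_{p'}$. Each of these is virtually a pro-$p$ group of finite rank, and therefore so is its automorphism group (\cite{DDMS} Thm. 5.7). The second claim follows.
\end{proof}

\begin{lem}\label{LogLem}
Let $U$ be a uniform pro-$p$ group. If $N$ is a sufficiently small open normal subgroup of $U$, then $\log N$ is a lattice in the Lie algebra of $U$.
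\end{lem}

\begin{proof}
Let $m=|\GL_{\dim U}(\ZZ/p^2\ZZ)|$, and suppose that $\log N\subseteq m\log U$. The $\ZZ_p$-span $\Lambda$ of $\log N$ is a lattice stable under $\mathrm{Ad}(U)$. For $u\in U$ we have $\mathrm{Ad}(u^m)\equiv1$ modulo $p^2\,\mathrm{End}(\Lambda)$. Taking logarithms gives $[m\log u,\Lambda]\subseteq p^2\Lambda$, and so $[\Lambda,\Lambda]\subseteq p^2\Lambda$. Hence $\exp\Lambda$ is a uniform subgroup of $U$ with Frattini quotient $\Lambda/p\Lambda$ (\cite{DDMS} $\S$9.4). The subgroup $N$ surjects onto this quotient, so $N=\exp\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ExactThm}]
It suffices to treat $A$, since $G$ is the case $K=k$. If $f$ is of general type, let $B$ be as in $\S$\ref{BranchSect}. Otherwise put $B=1$. In both cases $B$ is normal in $A$, we have $v*B\subseteq B$ for $v\in L_1$, and $Q=G/B$ has finite rank. The last assertion follows from Propositions \ref{QuotientProp}, \ref{BranchProp} and \ref{GenerationProp} in the first case, and from Proposition \ref{ParabolicProp} and Lemma \ref{LowGenusLem} {\bf (a)} in the second.

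Put $R=A/B$, and let $R_n$ be the image of $\St_A(n)$ in $R$, so that $\bigcap_nR_n=1$. The first-level sections define an embedding $\psi:\St_A(1)\to A^d$. Its image contains $B^d$, and $\psi^{-1}(B^d)\subseteq B$. Thus $H=\psi(\St_A(1))/B^d$ is a closed subgroup of $R^d$, and $\psi^{-1}$ induces a continuous homomorphism $\pi:H\to R$. Since $\St_A(n+1)=\psi^{-1}(\St_A(n)^d)$, for $n\geq0$ we have
\begin{equation}\label{GroupRecursion}
R_{n+1}=\pi(H\cap R_n^d)
\end{equation}
and
\begin{equation}\label{OrderRecursion}
|A_{n+1}|=\frac{|A_1|\,|A_n|^d}{I_n},\hskip1cm I_n=[R^d:HR_n^d]=\frac{[R:R_n]^d}{[H:H\cap R_n^d]}.
\end{equation}

We claim that $R$ has finite rank. Let $Z$ be the centralizer of $Q$ in $R$. Then $R/Z$ has finite rank by Lemma \ref{RankLem}. By (\ref{SectionCongruence}), the formula
\[
h=(h_1,\dots,h_d)\mapsto(h_1\pi(h)^{-1},\dots,h_d\pi(h)^{-1})
\]
defines a map $\pi^{-1}(Z)\to Q^d$. It is a homomorphism because $Z$ centralizes $Q$. An element of its kernel has the form $h=(z,\dots,z)$ with $\pi(h)=z$. By (\ref{GroupRecursion}) and induction, $z$ then lies in every $R_n$, so $z=1$. Hence $\pi^{-1}(Z)$ has finite rank. So does its image $Z\cap R_1$, which is open in $Z$. This proves the claim.

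Only primes $p\leq d$ divide the order of $R$. Let $\prod_pU_p$ be the open subgroup of $R$ given by Lemma \ref{RankLem}. For large $n$ it contains $R_n$, so $R_n$ and $H\cap R_n^d$ are the products of their Sylow subgroups. Fix $p$, and let $V$ be the $\QQ_p$-Lie algebra of $U_p$. The closed subgroup $H\cap U_p^d$ is a $p$-adic Lie group, with Lie algebra $W\subseteq V^d$. Near the identity, $\pi$ maps it analytically into $U_p$, and in logarithmic coordinates it is a linear map $\pi_*:W\to V$.

By Lemma \ref{LogLem}, $\Lambda_n=\log(R_n\cap U_p)$ is a lattice for large $n$, and (\ref{GroupRecursion}) becomes
\[
\Lambda_{n+1}=\pi_*(W\cap\Lambda_n^d).
\]
In particular $\pi_*$ is surjective. Proposition \ref{LatticeProp} now gives $q\geq1$ and a dilation $\Delta$ with $\Lambda_{n+q}=\Delta\Lambda_n$ for large $n$.

Near the identity of a $p$-adic Lie group, the logarithm carries Haar measure to additive Haar measure. So for large $n$ the $p$-part of $I_n$ is a constant multiple of $\vol(W\cap\Lambda_n^d)/\vol(\Lambda_n)^d$. The ratio $\vol(\Lambda_{n+q})/\vol(\Lambda_n)=|\det\Delta|_p$ is constant. To treat the numerator, let $\omega$ span the top exterior power of $W$. Then $\vol(W\cap\Lambda^d)$ is inversely proportional to $\|\omega\|_\Lambda$, the norm whose unit ball is the corresponding exterior power of $\Lambda^d$. Decompose $\omega$ into eigenvectors of $\Delta^{-1}$. If $\omega_0$ is the nonzero component whose eigenvalue $\theta$ has the largest absolute value, then
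\[
\|\omega\|_{\Delta^j\Lambda}=\|\Delta^{-j}\omega\|_\Lambda=|\theta|_p^j\,\|\omega_0\|_\Lambda\hskip1cm\text{for large }j.
\]
It follows that $\ord_pI_{n+q}-\ord_pI_n$ is eventually constant.

By (\ref{OrderRecursion}), the sequence $s_n=\ord_p|A_n|$ therefore satisfies $s_{n+1}-ds_n=\beta n+\gamma(n)$ for large $n$, with $\beta\in\QQ$ and $\gamma:\ZZ\to\QQ$ periodic. As $d\geq2$, this recurrence has a solution $b_pn+c_p(n)$ of the same shape. The difference between it and $s_n$ is $a_pd^n$ with $a_p\in\QQ$. Finally $a_p\geq0$ and $\delta(f)\log(d!)=(d-1)\sum_pa_p\log p$, which gives the last assertion of the theorem.
\end{proof}

\section{Semicontinuity and dimension minimality}\label{VariationSect}

\begin{proof}[Proof of Theorem \ref{SpectrumThm}]
We first recall why $\{f\in\Rat_d\mid|G_{f,n}^\geom|\leq c\}$ is closed for fixed $n$ and $c$. Over the complement $U$ of the branch locus of $f^n$ in $\PP^1\times\Rat_d$, the orderings of the fibers of $f^n$ form a finite \'etale cover $Y\to U$. The geometric fiber of $Y$ over $f$ has $(d^n)!/|G_{f,n}^\geom|$ components. This number is a constructible function of $f$ (\cite{EGA} 9.7.9). It also cannot drop under specialization. Indeed, over a discrete valuation ring $Y$ is regular, so the components of the generic fiber have disjoint closures. Each closure surjects onto $U$, and so meets the special fiber. The set in question is thus constructible and stable under specialization, hence closed.

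By Theorem \ref{UniformThm},
\[
\{f\mid\delta(f)\leq c\}=\bigcap_{n\geq1}\big\{f\mid\log|G_{f,n}^\geom|\leq c\log|\Aut(T_n)|+Cn\big\}.
\]
This proves {\bf (a)}.

An infinite strictly decreasing sequence of values of $\delta$ would give an infinite strictly decreasing chain of closed subsets of the Noetherian scheme $\Rat_d$. So the set of values is well-ordered. To see that it is closed, let $c$ be the limit of a strictly increasing sequence of values, and let $X$ be the Zariski closure of $\{f\mid\delta(f)<c\}$. By {\bf (a)}, $\delta\leq c$ on $X$, and the supremum of $\delta$ on $X$ is attained at one of its finitely many generic points. That supremum is $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GapThm}]
If $f$ is not of general type, then it is a power, Chebyshev, or Latt\`es map by Proposition \ref{ParabolicProp}. Every such map has $\delta(f)=0$. This is shown in \cite{LP} in characteristic zero or $>d$, and the tame case is similar. There are a curve $X$, a map $\varphi:X\to\PP^1$ of some degree $e$, and a map $g:X\to X$ with $f\circ\varphi=\varphi\circ g$, such that each $g^n$ is a Galois cover of degree $d^n$. The field $M_n$ is generated by images of the $g^n$-preimages of the at most $e$ points of $\varphi^{-1}(t)$. So $|G_n|\leq(ed^n)^e$, and $\delta(f)=0$.

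If $f$ is of general type, then by Proposition \ref{BranchProp} the group $B$ acts nontrivially on $T_m$, for some $m$ depending only on $d$. Since $G$ contains $\prod_{x\in L_n}x*B$, we have $|G_{n+m}|\geq2^{d^n}$ for all $n$. Therefore
\[
\delta(f)\geq\frac{(d-1)\log2}{d^m\log(d!)},
\]
and we take $\epsilon(d)$ to be this number.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} O. Adams and T. Hyde, {\em Profinite iterated monodromy groups of unicritical polynomials}, arXiv:2504.13028.

\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann, and D. Segal, {\em Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{DH} A. Douady and J. H. Hubbard, {\em A proof of Thurston's topological characterization of rational functions}, Acta Math. {\bf 171} (1993), 263--297.

\bibitem{EKO} \"O. Ejder, Y. Kara, and E. Ozman, {\em Iterated monodromy group of a PCF quadratic non-polynomial map}, arXiv:2308.14867.

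\bibitem{FA1} J. Fari\~na-Asategui, {\em Restricted Hausdorff spectra of $q$-adic automorphisms}, arXiv:2308.16508.

\bibitem{FA2} J. Fari\~na-Asategui, {\em Arboreal Galois representations of rational functions: fixed-point proportion and the extension problem}, arXiv:2601.19414.

\bibitem{EGA} A. Grothendieck, {\em \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES {\bf 28} (1966).

\bibitem{SGA1} A. Grothendieck, {\em Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{Huppert} B. Huppert, {\em Endliche Gruppen I}, Springer, 1967.

\bibitem{Kohlberg} E. Kohlberg, {\em Invariant half-lines of nonexpansive piecewise-linear transformations}, Math. Oper. Res. {\bf 5} (1980), 366--372.

\bibitem{LP} C. Leung and C. Petsche, {\em The Minkowski dimension of the image of an arboreal Galois representation}, arXiv:2512.18825.

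\bibitem{Pak} F. Pakovich, {\em On semiconjugate rational functions}, Geom. Funct. Anal. {\bf 26} (2016), 1217--1243.

\bibitem{Peng} W. Peng, {\em Unbounded section indices and stabilizer abelianizations in iterated monodromy}, arXiv:2612.23677.

\bibitem{Pink1} R. Pink, {\em Profinite iterated monodromy groups arising from quadratic polynomials}, arXiv:1307.5678.

\bibitem{Pink2} R. Pink, {\em Profinite iterated monodromy groups arising from quadratic morphisms with infinite postcritical orbits}, arXiv:1309.5804.

\bibitem{Stoll} M. Stoll, {\em Galois groups over $\QQ$ of some iterated polynomials}, Arch. Math. {\bf 59} (1992), 239--244.

\bibitem{Sunic} Z. \v{S}uni\'c, {\em Hausdorff dimension in a family of self-similar groups}, Geom. Dedicata {\bf 124} (2007), 213--236.

\bibitem{Zhu} Z. Zhu, {\em Finite-type geometric iterated monodromy for polynomials with wandering critical points}, arXiv:2612.14364.

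\end{thebibliography}

\end{document}
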